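\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\title{Almost spanning distance graphs in subsets of finite vector spaces: rank and asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A distance graph is a graph whose edges are labeled by non-zero elements of $\mathbb{F}_q$.
How large must $S\subseteq\mathbb{F}_q^d$ be in order to contain a given distance graph?
We answer this in terms of two parameters: the least dimension $k\equiv d \pmod 2$ in which the labels can be realized when vertices are allowed to coincide, and the asymptotic dimension $m$ of the class from which the graph is drawn.
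For every bounded-degree class, $S$ contains each such graph with at most $|S|-Cq^{d+k+2m}|S|^{-1}$ vertices.
Hence sets of size $O(q^{(d+k)/2+m})$ contain almost spanning copies, and we show that this exponent is best possible for every $k$ and $m$ once $d$ is large enough.
The exponent does not depend on the maximum degree.
One may take $m=1$ for graphs of bounded treewidth, and $m=2$ for planar graphs and for every proper minor-closed class.
The proof combines a finitely dependent random field of isometries with a Hall-type theorem for weakly dependent random sets.
\end{abstract}

\section{Introduction}

Let $q$ be an odd prime power and let $d\geq 2$.
Write $\langle x,y\rangle=x_1y_1+\dots+x_dy_d$ and $\|x\|=\langle x,x\rangle$ for $x,y\in\F_q^d$.
The quantity $\|x-y\|$ is called the \emph{distance} between $x$ and $y$.

Iosevich and Rudnev \cite{IR} proved that more than $2q^{(d+1)/2}$ points of $\F_q^d$ always determine every distance.
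Hart, Iosevich, Koh, and Rudnev \cite{HIKR} showed that the exponent is sharp when $d$ is odd.
Much later work replaces a pair of points by a larger configuration.
A \emph{distance graph} $\cH$ consists of a graph $H$ and a labeling $f:E(H)\to\F_q^*$; it is a \emph{single-distance graph} if $f$ is constant.
We say that $S\subseteq\F_q^d$ \emph{contains} $\cH$ if some injection $\phi:V(H)\to S$ satisfies $\|\phi(u)-\phi(v)\|=f(uv)$ for all $uv\in E(H)$.

The general question, as posed by Chakraborti and Lund \cite{CL}, is how many points are needed to force every member of a given family of distance graphs.
For trees, they discovered that the configuration may use almost all of the points.
Given a set of $t$ non-zero distances, $S$ contains every tree labeled by them that has at most $|S|-30(t\Delta)^{1/2}q^{(d+1)/2}$ vertices and at most $\Delta$ edges of each label at each vertex.
They conjectured that the error term can be reduced to $O(q^{d+1}|S|^{-1})$.

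We prove a theorem with an error term of this shape for every bounded-degree class of graphs of finite asymptotic dimension, and we show that its exponent is optimal.

\subsection{Embedding distance graphs}

The exponent involves one algebraic and one combinatorial parameter.
For $k\geq1$ with $k\equiv d\pmod 2$, let $W_k$ be the space $\F_q^k$ with the quadratic form
\[Q_k(w)=w_1^2+\dots+w_{k-1}^2+(-1)^{(d-k)/2}w_k^2.\]
The sign is chosen so that, for $k\leq d$, the space $\F_q^d$ is the orthogonal sum of a copy of $W_k$ and $(d-k)/2$ hyperbolic planes.
A \emph{realization} of $\cH$ in $W_k$ is a map $\rho:V(H)\to W_k$, not necessarily injective, with $Q_k(\rho(u)-\rho(v))=f(uv)$ for every edge $uv$.
The \emph{rank} of $\cH$ is the least $k$ for which a realization exists.

Given a coloring of the vertices of a graph, link two vertices if they have the same color and are at graph distance at most $r$.
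The resulting connected classes are the \emph{$r$-components} of the coloring.
A class $\cC$ of graphs of bounded maximum degree has \emph{asymptotic dimension} at most $m$ if, for every $r$, there is an $s$ such that each graph in $\cC$ has an $(m+1)$-coloring whose $r$-components have at most $s$ vertices.
This notion is due to Gromov \cite{Gromov}.
(The usual definition bounds the diameter of the $r$-components, which is equivalent when degrees are bounded.)
Graphs with components of bounded order have asymptotic dimension $0$, and $m$-dimensional grids have asymptotic dimension $m$.
Classes of bounded treewidth have asymptotic dimension at most $1$, and proper minor-closed classes have asymptotic dimension at most $2$; see \cite{BBEGLPS}.

\begin{theorem}\label{thm:main}
Let $\cC$ be a class of graphs with bounded maximum degree and asymptotic dimension at most $m$, and let $d\geq2$.
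There is a constant $C=C(\cC,d)$ such that the following holds for every odd prime power $q$.
If $\cH$ is a distance graph of rank $k$ whose underlying graph $H$ lies in $\cC$, then $\cH$ is contained in every non-empty $S\subseteq\F_q^d$ with
\[|V(H)|\leq|S|-C\,\frac{q^{d+k+2m}}{|S|}.\]
\end{theorem}

The number of distinct labels is unrestricted, and the maximum degree affects only $C$.
For large $q$, the theorem has content as soon as $d\geq k+2m+2$.

Let $\tau(\cH)$ be the least $n$ such that every subset of $\F_q^d$ with at least $n$ points contains $\cH$.
Theorem~\ref{thm:main} locates this threshold, for each individual graph, up to a factor of $O(q^{m+1})$.

\begin{corollary}\label{cor:threshold}
In the setting of Theorem~\ref{thm:main}, suppose that $H$ has an edge, $|V(H)|\leq q^d$, and $k\leq d$. Then
\[\max\left\{|V(H)|,\ \tfrac13q^{(d+k)/2-1}\right\}\leq\tau(\cH)\leq|V(H)|+O_{\cC,d}\big(q^{(d+k)/2+m}\big).\]
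\end{corollary}

For single-distance trees of bounded degree, an almost spanning copy appears at the same exponent as one edge \cite{CL}.
One might therefore expect the term $m$ to be an artifact of the proof.
It is not.

\begin{theorem}\label{thm:sharp}
Let $k\geq1$, $m\geq0$, and $d\geq k+2m$ with $d\equiv k\pmod2$, and let $0<\delta<1$.
There is a class $\cC$ of bounded maximum degree and asymptotic dimension at most $m$ with the following property.
For all sufficiently large $q$, some $S\subseteq\F_q^d$ with $|S|\geq q^{(d+k)/2+m-\delta}$ fails to contain a distance graph of rank $k$ that has $O(q^{m^2})$ vertices and underlying graph in $\cC$.
\end{theorem}

For small $\delta$, the omitted graph is much smaller than $S$ whenever $d+k>2m(m-1)$, and this inequality is automatic for $m\leq2$.
In that range the exponent $(d+k)/2+m$ is therefore best possible.
Theorem~\ref{thm:sharp} follows from a converse to Theorem~\ref{thm:main}, stated as Theorem~\ref{thm:converse}, which recovers a coloring with small $r$-components from an embedding.

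The additional power of $q$ is already needed for a very simple single-distance graph.
Let $P_n[N]$ be obtained from the $n$-vertex path by replacing each vertex with $N$ vertices and each edge with a copy of $K_{N,N}$.

\begin{proposition}\label{prop:path}
Let $d\geq3$ be odd and let $0<\delta<1$.
There is an $N$ such that, for all sufficiently large $q$ and all $\lambda\in\F_q^*$, some set of at least $q^{(d+3)/2-\delta}$ points of $\F_q^d$ does not contain $P_{q^2}[2N]$ with all edges labeled $\lambda$.
\end{proposition}

For $\lambda=(-1)^{(d-1)/2}$, bipartite graphs with all labels $\lambda$ have rank $1$.
Thus almost perfect tilings by $K_{2N,2N}$ appear at exponent $(d+1)/2$, as do almost spanning paths.
Almost spanning copies of $P_n[2N]$ appear at exponent $(d+3)/2$, and no smaller exponent works for all $N$.

The rank is easy to bound from above.

\begin{proposition}\label{prop:rank}
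Let $\cH$ be a distance graph.
\begin{enumerate}[(a)]
\item If $\cH$ has a label-preserving homomorphism to a distance graph on $h$ vertices, then its rank is at most $h+1$.
In particular, a single-distance graph of chromatic number $\chi$ has rank at most $\chi+1$.
\item If $H$ is $t$-degenerate with maximum degree $\Delta$, and $q>\Delta^2$, then the rank of $\cH$ is at most $2t+2$.
\end{enumerate}
\end{proposition}

For instance, among graphs of bounded degree, the error term in Theorem~\ref{thm:main} is $O(q^{d+\chi+3}|S|^{-1})$ for single-distance graphs of bounded treewidth and chromatic number $\chi$.
It is $O(q^{d+9}|S|^{-1})$ for planar single-distance graphs, and $O(q^{d+16}|S|^{-1})$ for planar graphs with arbitrary labels.

\subsection{Random flats and the proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:main} is a special case of the following statement, which applies to every graph and has explicit constants.

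\begin{theorem}\label{thm:general}
Let $\cH$ be a distance graph of rank $k$.
Suppose that $H$ has an $(m+1)$-coloring such that, for each $(2d+4)$-component, at most $s$ vertices of $H$ lie within graph distance $d+2$ of that component.
Then $\cH$ is contained in every non-empty $S\subseteq\F_q^d$ with
\[|V(H)|\leq|S|-\big(100(m+3)^2s\big)^{60}\,\frac{q^{d+k+2m}}{|S|}.\]
\end{theorem}

We treat the distances and the injectivity separately.
First we give every vertex $v$ a set $X_v$ of candidate images, in such a way that \emph{any} choice of candidates has the correct distances.
Then we look for distinct representatives of the sets $X_v\cap S$.

A \emph{null $b$-flat} is a $b$-dimensional affine subspace of $\F_q^d$ in which all distances are zero.
A graph on $\Lambda$ is a \emph{dependency graph} for random objects $(X_v)_{v\in\Lambda}$ if $(X_v)_{v\in A}$ is independent of $(X_v)_{v\in B}$ whenever $A$ and $B$ are disjoint and have no edge between them.

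\begin{proposition}\label{prop:field}
Let $\cH,k,m,s$ be as in Theorem~\ref{thm:general}, and suppose that $b=(d-k)/2-m\geq1$.
There are random sets $X_v\subseteq\F_q^d$, for $v\in V(H)$, with the following properties.
\begin{enumerate}[(a)]
\item If $uv\in E(H)$, $x\in X_u$, and $y\in X_v$, then $\|x-y\|=f(uv)$.
\item Each $X_v$ is empty with probability at most $mq^{-b}$. Conditioned on being non-empty, it is a uniformly random null $b$-flat.
\item The sets $X_v$ have a dependency graph of maximum degree less than $(m+1)s$.
\end{enumerate}
\end{proposition}

To second order, a random null flat samples a set almost as well as independent points do.

\begin{lemma}\label{lem:variance}
Let $1\leq b<d/2$, let $X$ be a uniformly random null $b$-flat, and put $p=q^{b-d}$.
For every $U\subseteq\F_q^d$, the variable $|X\cap U|$ has mean $p|U|$ and variance at most $3p|U|$.
\end{lemma}

The last ingredient involves no geometry.
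It says that a variance bound and limited dependence are enough to produce distinct representatives covering almost all of the ground set.

\begin{theorem}\label{thm:hall}
Let $D,L$ be positive integers, let $S$ be a set of size $n\geq 1$, and let $p>0$ satisfy $p^2n\leq1$.
Let $(X_v)_{v\in\Lambda}$ be random subsets of $S$ that have a dependency graph of maximum degree less than $D$.
Suppose that, for all $v\in\Lambda$, $x\in S$, and $U\subseteq S$,
\begin{equation}\label{eq:sampler}
p/2\leq\PP(x\in X_v)\leq p\qquad\text{and}\qquad\E\big(|X_v\cap U|-p|U|\big)^2\leq Lp|U|.
\end{equation}
If $|\Lambda|\leq n-(100DL)^{60}/(p^2n)$, then with positive probability the sets $X_v$ have a system of distinct representatives.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $b=(d-k)/2-m$, $p=q^{b-d}$, and $n=|S|$, so that $q^{d+k+2m}=p^{-2}$.
The hypothesis gives $q^b\geq pn\geq(100(m+3)^2s)^{30}$.
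Hence $b\geq1$ and $mq^{-b}\leq1/2$.
Also $p^2n\leq q^{2b-d}\leq1$.

Take the sets $X_v$ from Proposition~\ref{prop:field}.
By part (b), each point lies in $X_v$ with probability between $p/2$ and $p$.
By part (b), Lemma~\ref{lem:variance}, and the bound $p|U|\leq q^b$,
\[\E\big(|X_v\cap U|-p|U|\big)^2\leq3p|U|+mq^{-b}(p|U|)^2\leq(m+3)p|U|.\]
Theorem~\ref{thm:hall}, with $D=(m+1)s$ and $L=m+3$, gives an outcome in which the sets $X_v\cap S$ have distinct representatives.
By part (a), these form a copy of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the definition of asymptotic dimension with $r=2d+4$.
Since degrees are bounded, the hypothesis of Theorem~\ref{thm:general} holds with $s$ depending only on $\cC$ and $d$.
\end{proof}

\subsection{Comparison with earlier work}

Iosevich and Parshall \cite{IP} proved that $O(h^2q^{(d-1)/2+\Delta})$ points force every distance graph with $h$ vertices and maximum degree $\Delta$.
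This has content only when $\Delta<(d+1)/2$, and only for graphs that are much smaller than the point set.
Parshall \cite{Parshall} obtained the exponent $(d+k)/2$ for a single non-degenerate $k$-simplex.
When $k\equiv d\pmod2$ and the simplex can be realized in $W_k$, the case $m=0$ of Theorem~\ref{thm:main} gives an almost perfect tiling at the same exponent.

Paths and trees were studied in \cite{BCCHIP,PSTT} before the almost spanning theorem of \cite{CL}, which rests on a colorful form of the method of Friedman and Pippenger \cite{FP} and Haxell \cite{Haxell}.
Lund and Xu \cite{LX} extended that method to almost spanning subdivisions of complete graphs in which the subdividing paths have at least logarithmic length.
Recently, Chen and Zhang \cite{CZ} proved that regular graphs with a sufficiently large constant spectral ratio contain all spanning trees of bounded degree.

These results on large graphs use only the expansion of the host graph, and no such argument can prove Theorem~\ref{thm:main}.
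For example, a random graph on $q^d$ vertices with edge probability $1/q$ has non-trivial eigenvalues of the same order as the graph of pairs at a fixed distance in $\F_q^d$.
Typically it has no $K_{N,N}$ with $N>2d$, whereas Theorem~\ref{thm:main} allows every constant $N$ in a fixed dimension.
On the other hand, for trees our exponent is worse than that of \cite{CL}, and we do not prove the conjectures on trees made there.

The passage from $\F_q^d$ to a quotient $I^\perp/I$, with $I$ totally isotropic, underlies the examples in \cite{HIKR,CL}, and the lower bound in Corollary~\ref{cor:threshold} is a construction of the same kind.
The extraction theorem of Pham, Shen, and Xue \cite{PSX} uses such quotients to transfer distance estimates from the plane to even dimensions; see also \cite{PSTX}.
Lemma~\ref{lem:variance}, and its consequence for graphs of bounded order, are close to that idea.
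A single quotient sees only a small part of $S$.
The main new step here is to let the quotient vary along $H$, at a cost measured by asymptotic dimension.

\subsection{Organization of the paper}

Section~\ref{sec:flats} contains the proofs of Lemma~\ref{lem:variance} and Proposition~\ref{prop:rank}.
Proposition~\ref{prop:field} is proved in Section~\ref{sec:field}, and Theorem~\ref{thm:hall} in Section~\ref{sec:hall}; this completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:constructions} gives the lower bounds, and Section~\ref{sec:remarks} lists some open problems.

\section{Null flats and realizations}\label{sec:flats}

We use three standard facts about quadratic forms over $\F_q$; see \cite{Lam}.
First, non-degenerate spaces are classified by dimension and discriminant, so each one embeds isometrically in every non-degenerate space of larger dimension.
Second, by Witt's theorem, the orthogonal group is transitive on the totally isotropic subspaces of each dimension, and on each of the sets
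\[\Sigma_t=\{\xi\in\F_q^d\setminus\{0\}:\|\xi\|=t\}.\]
Third, by the Cartan--Dieudonn\'e theorem, every orthogonal map of $\F_q^d$ is a product of at most $d$ reflections.
An \emph{isometry} is an orthogonal map followed by a translation.
The isometries act transitively on the null $b$-flats.

We also use the Schwartz--Zippel bound: a non-zero polynomial of degree at most $2$ on $\F_q^j$ has at most $2q^{j-1}$ zeros.

\begin{lemma}\label{lem:perp}
Let $J$ be a totally isotropic subspace of dimension $b$, where $1\leq b<d/2$.
Then $|J^\perp\cap\Sigma_t|\leq3q^{-b}|\Sigma_t|$ for every $t\in\F_q$.
\end{lemma}
\begin{proof}
Since $\dim J^\perp=d-b>d/2$, the form does not vanish identically on $J^\perp$.
Hence $|J^\perp\cap\Sigma_t|\leq2q^{d-b-1}$.
Since $d\geq3$, the form can be written as $y_1y_2+Q(y_3,\dots,y_d)$ in suitable coordinates.
Choosing $y_1\neq0$ and $y_3,\dots,y_d$ freely, and solving for $y_2$, gives $|\Sigma_t|\geq(q-1)q^{d-2}\geq\frac23q^{d-1}$.
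\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Write $X=y+J$, where the point $y$ and the totally isotropic $b$-dimensional subspace $J$ are uniform and independent.
Fix a non-trivial additive character $\psi$, and put $\widehat U(\xi)=\sum_{x\in U}\psi(-\langle x,\xi\rangle)$.
Fourier inversion gives
\[|X\cap U|=p\sum_{\xi\in J^\perp}\widehat U(\xi)\,\psi(\langle y,\xi\rangle).\]
The term $\xi=0$ equals $p|U|$, and the others have mean zero.
Averaging the square over $y$ shows that the variance is
\[p^2\sum_{\xi\neq0}|\widehat U(\xi)|^2\,\PP(\xi\in J^\perp).\]
By Witt's theorem, $\PP(\xi\in J^\perp)$ is constant on each $\Sigma_t$, so it is at most $3q^{-b}$ by Lemma~\ref{lem:perp}.
By Parseval's identity, the variance is at most $3p^2q^{-b}q^d|U|=3p|U|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
For (a), it suffices to realize a distance graph on $\{0,\dots,h-1\}$.
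Extend its labeling to a symmetric function $f(i,j)$ on all pairs, with $f(i,i)=0$.
Give $\F_q^{h-1}$ the bilinear form with matrix entries $(f(0,i)+f(0,j)-f(i,j))/2$.
The origin and the standard basis vectors have the prescribed distances, and so do their images modulo the radical.
The quotient is non-degenerate of dimension at most $h-1$, so it embeds in whichever of $W_h$ and $W_{h+1}$ is defined.

For (b), greedily choose $\alpha:V(H)\to\F_q$ so that distinct vertices at graph distance at most $2$ get different values.
Put $x(v)=(\alpha(v),\alpha(v)^2,\dots,\alpha(v)^t)$.
Order the vertices so that each has at most $t$ earlier neighbors.
By the Vandermonde determinant, the vectors $x(v)-x(u)$, where $u$ ranges over the earlier neighbors of $v$, are linearly independent.
We can therefore choose $y(v)\in\F_q^t$, one vertex at a time, so that
\[(x(v)-x(u))\cdot(y(v)-y(u))=f(uv)\]
for every edge $uv$.
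This realizes $\cH$ in the non-degenerate space $\F_q^{2t}$ with the form $x\cdot y$, which embeds in whichever of $W_{2t+1}$ and $W_{2t+2}$ is defined.
\end{proof}

\section{A finitely dependent field of isometries}\label{sec:field}

Put $a=(d-k)/2$.
Identify $W_k$ with a subspace of $\F_q^d$, and choose a totally isotropic subspace $I\subseteq W_k^\perp$ of dimension $a$.
Given a realization $\rho$ of $\cH$, the null flats $F_v=\rho(v)+I$ satisfy
\begin{equation}\label{eq:fibers}
\|x-y\|=f(uv)\qquad\text{whenever }uv\in E(H),\ x\in F_u,\ y\in F_v.
\end{equation}
Applying one random isometry to all of them would give parts (a) and (b) of Proposition~\ref{prop:field}, but no independence.
Instead, each $(2d+4)$-component will get its own random isometry, which is undone one reflection at a time as we move away from the component.
A vertex at which a reflection is undone has to lie on its mirror, and this costs one dimension.
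Each vertex pays at most once for every color other than its own.

Set $\ell=d+2$.
A \emph{word} is a sequence $(\sigma_1,M_1),\dots,(\sigma_\ell,M_\ell)$ in which $M_i$ is an affine hyperplane and $\sigma_i$ is an isometry fixing $M_i$ pointwise.
Its \emph{product} is $\sigma_1\cdots\sigma_\ell$, with $\sigma_\ell$ applied first.
Its \emph{conjugate} by an isometry $g$ is the word with entries $(g\sigma_ig^{-1},gM_i)$.

\begin{lemma}\label{lem:word}
For $d\geq3$, every isometry is the product of a word.
\end{lemma}
\begin{proof}
Two points at non-zero distance are exchanged by the reflection in their perpendicular bisector.
If $z\neq0$ and $\|z\|=0$, then $z^\perp$ has dimension greater than $d/2$, so it contains a vector $c$ with $\|c\|\neq0$, and then $\|z-c\|=\|c\|\neq0$.
Thus any point can be sent to the origin by at most two reflections.
By the Cartan--Dieudonn\'e theorem, every isometry is a product of at most $d+2$ reflections.
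Pad this product with identity maps, each paired with an arbitrary hyperplane.
\end{proof}

Fix one such word for each isometry.
A \emph{random word} is obtained by choosing independent uniform isometries $g$ and $h$, and conjugating the word of $h$ by $g$.
Its product $ghg^{-1}$ is uniform, and its distribution is invariant under conjugation.

\begin{proof}[Proof of Proposition~\ref{prop:field}]
Note that $d\geq3$, because $b\geq1$.
Let the colors be $0,\dots,m$, and call the $2\ell$-components \emph{cells}.
Assign independent random words to the cells.
For a vertex $v$ and a color $i$, let $t_i(v)$ be the graph distance from $v$ to the nearest vertex of color $i$, possibly infinite.
If $t_i(v)\leq\ell$, then exactly one cell of color $i$ lies within distance $\ell$ of $v$.

We define a partial isometry $T_{v,i}$ of $\F_q^d$.
Write $t=t_i(v)$, and, if $t\leq\ell$, let $(\sigma_j,M_j)_{j\leq\ell}$ be the word of the cell just mentioned.
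\begin{itemize}
\item If $t=0$, then $T_{v,i}=\sigma_1\cdots\sigma_\ell$, defined everywhere.
\item If $1\leq t\leq\ell$, then $T_{v,i}$ is the restriction of $\sigma_1\cdots\sigma_{\ell-t}$ to $M_{\ell-t+1}$.
\item If $t>\ell$, then $T_{v,i}$ is the identity, defined everywhere.
\end{itemize}
For a set $Z$, let $T_{v,i}(Z)$ be the image of the part of $Z$ on which $T_{v,i}$ is defined.
Put
\[Z_{v,m+1}=F_v,\qquad Z_{v,i}=T_{v,i}(Z_{v,i+1})\quad(i=m,\dots,0).\]
Since $t_i(v)=0$ when $i$ is the color of $v$, at most $m$ of these steps involve intersecting with a hyperplane.
Hence $Z_{v,0}$ is either empty or a null flat of dimension at least $a-m=b$.
In the first case put $X_v=\emptyset$.
In the second, use fresh randomness to choose a uniform $b$-dimensional affine subspace $X_v$ of $Z_{v,0}$.

\smallskip\noindent\emph{Part (a).}
Fix an edge $uv$.
For each color $i$, let $t=\min\{t_i(u),t_i(v)\}$.
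If $t\geq\ell$, let $h_i$ be the identity.
If $t<\ell$, then $u$ and $v$ are within distance $\ell$ of the same cell of color $i$; let $h_i=\sigma_1\cdots\sigma_{\ell-t}$, using the word of that cell.
We claim that $T_{v,i}$ is a restriction of $h_i$.
This is clear if $t\geq\ell$ or $t_i(v)=t$.
Otherwise $t_i(v)=t+1\leq\ell$, and the claim holds because $\sigma_{\ell-t}$ fixes the domain $M_{\ell-t}$ of $T_{v,i}$ pointwise.
The same is true of $T_{u,i}$.
Consequently the single isometry $h=h_0\cdots h_m$ satisfies $X_u\subseteq h(F_u)$ and $X_v\subseteq h(F_v)$, and (a) follows from \eqref{eq:fibers}.

\smallskip\noindent\emph{Part (b).}
Fix $v$.
The maps $T_{v,0},\dots,T_{v,m}$ are independent, since they come from different cells, and the distribution of each is invariant under conjugation.
Let $j$ be the color of $v$.
As $T_{v,j}$ is a uniform isometry independent of $Z_{v,j+1}$, the distribution of $Z_{v,j}$ is invariant under all isometries.
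The identity
\[gZ_{v,i}=(gT_{v,i}g^{-1})(gZ_{v,i+1})\]
passes this invariance from $Z_{v,i+1}$ to $Z_{v,i}$ for each $i<j$.
Hence the distribution of $X_v$ is invariant.
By transitivity, $X_v$ is uniform when conditioned on being non-empty.

Now consider a step at which a non-empty flat $Z_{v,i+1}$ is intersected with a hyperplane $M$.
At most $m-1$ intersections have been taken earlier, so the direction space $J$ of this flat satisfies $b+1\leq\dim J\leq a<d/2$.
The intersection can be empty only if the normal vector of $M$ lies in $J^\perp$.
The hyperplane $M$ is independent of $Z_{v,i+1}$, and its distribution is invariant under isometries.
By Lemma~\ref{lem:perp}, the intersection is empty with probability at most $3q^{-b-1}\leq q^{-b}$.
There are at most $m$ such steps, which proves (b).

\smallskip\noindent\emph{Part (c).}
Join two distinct vertices if some cell lies within distance $\ell$ of both.
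Each $X_v$ is a function of its own fresh randomness and of the words of the cells within distance $\ell$ of $v$, so this is a dependency graph.
There are at most $m+1$ such cells for each $v$.
Hence every closed neighborhood in this graph has at most $(m+1)s$ vertices.
\end{proof}

\section{Distinct representatives of random sets}\label{sec:hall}

This section proves Theorem~\ref{thm:hall}.
The sets $X_v$ may have bounded expected size, in which case a typical outcome can have many empty sets.
We use the Lov\'asz local lemma to condition on a good outcome, and then verify Hall's condition.

Put $K=100DL$ and $\mu=pn$.
The hypotheses imply that $K^{30}\leq\mu\leq n$ and $p\mu\leq1$.
Define
\[j_0=\lceil n/K^9\rceil,\qquad u_0=\lceil K^{20}/p\rceil,\qquad u_1=\lceil K^{22}/(p\mu)\rceil.\]
Then $u_1\leq u_0\leq j_0\leq n/2$.

Properly color the dependency graph with $D$ colors, and call the color classes \emph{groups}.
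If $|X_v|\geq\mu/2$, let $Y_v$ be a uniform $K$-element subset of $X_v$; otherwise let $Y_v=\emptyset$.
Also toss a fair coin for each $v$.
All of this uses fresh randomness at each vertex.
Thus the same graph is a dependency graph for the enlarged data, and the data within a group are mutually independent.
For $A\subseteq\Lambda$, write $X(A)=\bigcup_{v\in A}X_v$ and $Y(A)=\bigcup_{v\in A}Y_v$.
Call $A$ \emph{connected} if the intersection graph of $(Y_v)_{v\in A}$ is connected.

Each event $E$ below comes with a non-empty \emph{support} $A\subseteq\Lambda$, and is determined by the data at the vertices of $A$.
Its \emph{weight} is $x(E)=e^{|A|}\PP(E)$.
The \emph{load} of a family of events at $w\in\Lambda$ is the total weight of the members whose support contains $w$.

\begin{lemma}\label{lem:lll}
Suppose that a finite family $\mathcal E$ of events has load at most $1/(2D)$ at every vertex.
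For each $\mathcal F\subseteq\mathcal E$, there is a positive probability that no event of $\mathcal F$ occurs.
Conditioned on this, each $E\in\mathcal E$ has probability at most $x(E)$.
\end{lemma}
\begin{proof}
An event $E$ with support $A$ is independent of the collection of all events whose supports avoid the closed neighborhood of $A$ in the dependency graph.
This neighborhood has at most $D|A|$ vertices, so the other events $E'$ have total weight at most $|A|/2$.
All weights are at most $1/2$, and hence $\prod_{E'}(1-x(E'))\geq e^{-|A|}$.
Therefore $\PP(E)\leq x(E)\prod_{E'}(1-x(E'))$.
The conclusions are now the general local lemma and the conditional bound established in its proof \cite[Lemma 5.1.1]{AS}.
\end{proof}

We declare the following events \emph{bad}.
\begin{enumerate}[label={\bfseries B\arabic*}]
\item For $v\in\Lambda$: the event $|X_v|<\mu/2$. Its support is $\{v\}$.
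\item For disjoint subsets $A_0,A_1$ of one group, with $|A_0|=j$, $|A_1|=2j$, and $1\leq j<j_0$: the event that $A_0$ is connected and $|Y_v\cap Y(A_0)|\geq2$ for all $v\in A_1$. Its support is $A_0\cup A_1$.
\item For a subset $A$ of one group with $|A|=j_0$: the event $|S\setminus X(A)|\geq u_0$. Its support is $A$.
\end{enumerate}

\begin{lemma}\label{lem:load}
The bad events have load at most $4K^8/\mu$ at every vertex.
\end{lemma}
\begin{proof}
Fix $w\in\Lambda$.
By \eqref{eq:sampler} and Chebyshev's inequality, type \textbf{B1} contributes at most $4eL/\mu\leq K/\mu$.

For type \textbf{B2}, note that \eqref{eq:sampler} gives
\begin{equation}\label{eq:second}
\E|X_v\cap U|^2\leq2(p|U|)^2+2Lp|U|.
\end{equation}
Given $X_v$, any one of its points lies in $Y_v$ with probability at most $2K/\mu$, and any two lie in $Y_v$ with probability at most $(2K/\mu)^2$.
Since $|\Lambda|\leq n$, every fixed $U\subseteq S$ satisfies
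\begin{align}
\sum_{v\in\Lambda}\PP(Y_v\cap U\neq\emptyset)&\leq2K|U|,\label{eq:once}\\
\sum_{v\in\Lambda}\PP(|Y_v\cap U|\geq2)&\leq4K^2|U|\left(\frac{|U|}{n}+\frac L\mu\right).\label{eq:twice}
\end{align}

The expected number of connected $i$-element sets that contain $w$ and lie in its group is at most $(8K^2)^{i-1}$.
Indeed, such a set has a spanning tree rooted at $w$, and there are at most $4^{i-1}$ rooted plane trees on $i$ vertices.
For each shape, choose and expose the vertices starting from the root.
By independence and \eqref{eq:once}, each new vertex contributes a factor of at most $2K^2$.

Fix $j<j_0$, and put $\eta=Kj/n+L/\mu$.
Then $\eta\leq2K^{-8}$ and $\eta\leq2Kj/\mu$.
Suppose that an event of type \textbf{B2} with this value of $j$ occurs and has $w$ in its support.
Then $A_0\cup\{w\}$ is connected, and the set $A_1\setminus\{w\}$ has size $i$, where $i=2j$ if $w\in A_0$ and $i=2j-1$ if $w\in A_1$.
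Condition on the data at $A_0\cup\{w\}$.
By independence and \eqref{eq:twice} with $U=Y(A_0)$, the expected number of choices for $A_1\setminus\{w\}$ is at most
\[\frac{(4K^3j\eta)^i}{i!}\leq(4eK^3\eta)^i\leq(4eK^3\eta)^j.\]
Adding the two cases and using $64e^4\leq K^2/2$, we see that this value of $j$ contributes at most
\[2e^{3j}(8K^2)^j(4eK^3\eta)^j\leq\left(\frac{K^7\eta}{2}\right)^j\leq\frac{K^8}{\mu}\,jK^{1-j}\]
to the load.
The sum over $j$ is at most $2K^8/\mu$.

For type \textbf{B3}, \eqref{eq:sampler} shows that $X_v$ misses a fixed set of size $u_0$ with probability at most $L/(pu_0)\leq L/K^{20}$.
Also $\binom n{u_0}\leq\binom n{j_0}\leq(eK^9)^{j_0}$.
Hence the total weight of all events of this type is at most
\[e^{j_0}\binom n{j_0}\binom n{u_0}\left(\frac L{K^{20}}\right)^{j_0}\leq\left(\frac{e^3L}{K^2}\right)^{j_0}\leq K^{-j_0}\leq\frac1{Kj_0}\leq\frac{K^8}\mu.\qedhere\]
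\end{proof}

Let $\mathcal G$ be the event that no bad event occurs.
By Lemmas~\ref{lem:lll} and~\ref{lem:load}, it has positive probability.
This alone would allow us to cover all but $u_0$ points.
To reach the smaller error term, we show that conditioning on $\mathcal G$ does not force the sets $X_v$ to avoid any set of $u_1$ points.

\begin{lemma}\label{lem:hits}
If $|\Lambda|\geq n/2$, then with positive probability $\mathcal G$ holds and every $u_1$-element subset of $S$ meets $X_v$ for at least $u_0$ vertices $v$.
\end{lemma}
\begin{proof}
Let $\Lambda_1$ be a largest group, so that $|\Lambda_1|\geq n/(2D)$.
Fix $U\subseteq S$ with $|U|=u_1$.
Since $p\mu\leq1$, we have $K^{22}/\mu\leq pu_1\leq2K^{22}/\mu\leq1$.
For $v\in\Lambda_1$, let $E_v$ be the event, with support $\{v\}$, that $X_v$ meets $U$ and the coin at $v$ shows heads.
By \eqref{eq:sampler}, \eqref{eq:second}, and the Cauchy--Schwarz inequality,
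\[\PP(E_v)\geq\frac12\cdot\frac{(pu_1/2)^2}{2(pu_1)^2+2Lpu_1}\geq\frac{pu_1}{32L}\geq\frac{3DK^{21}}\mu.\]
On the other hand, $\PP(E_v)\leq K^{22}/\mu$.
The bad events and the events $E_v$ together have load at most $(4K^8+eK^{22})/\mu\leq1/(2D)$, so Lemma~\ref{lem:lll} applies to this enlarged family.

Order $\Lambda_1$, and fix $v\in\Lambda_1$.
Call a bad event \emph{near} if its support meets the closed neighborhood of $v$ in the dependency graph.
The near events have total weight at most $4DK^8/\mu$.
Let $\mathcal N$ be the event that none of the other bad events occurs, and that no $E_u$ with $u<v$ occurs.
Since $\Lambda_1$ is a group, $E_v$ is independent of $\mathcal N$.
Lemma~\ref{lem:lll} gives
\begin{align*}
\PP\big(E_v\mid\mathcal G\text{ and no earlier }E_u\big)
&\geq\PP\big(E_v\text{ and no near event}\mid\mathcal N\big)\\
&\geq\PP(E_v)-\frac{4DK^8}\mu\geq\frac{2DK^{21}}\mu.
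\end{align*}
Multiplying over $v\in\Lambda_1$, we find that, given $\mathcal G$, no $E_v$ occurs with probability at most $\exp(-K^{21}/p)$.

Let $h(U)$ count the vertices $v\in\Lambda_1$ for which $X_v$ meets $U$.
The coins are independent of all the sets $X_v$ and $Y_v$, so the probability just bounded equals $\E(2^{-h(U)}\mid\mathcal G)$.
As $u_0\leq2K^{20}/p$, Markov's inequality yields
\[\PP\big(h(U)<u_0\mid\mathcal G\big)\leq\exp\big((2K^{20}-K^{21})/p\big).\]
Finally, $en/u_1\leq\mu^2$, and so
\[\log\binom n{u_1}\leq2u_1\log\mu\leq\frac{4K^{22}}p\cdot\frac{\log\mu}\mu\leq\frac{K^{20}}p.\]
Since $K>3$, a union bound over $U$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Take an outcome in $\mathcal G$, and if $|\Lambda|\geq n/2$, take it as in Lemma~\ref{lem:hits}.
By Hall's theorem, it suffices to rule out a set $A\subseteq\Lambda$ with $|X(A)|<|A|$.
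Suppose that $A$ is such a set.
Let $A'$ be its largest intersection with a group, so that $|A'|\geq|A|/D$.

First suppose that $|A'|<j_0$.
Since no event of type \textbf{B1} occurs, every $Y_v$ has $K$ elements.
We have $|Y(A')|<D|A'|$, so some component $A''$ of the intersection graph on $A'$ satisfies $|Y(A'')|<D|A''|$.
Let $A_0\subseteq A''$ be a maximal non-empty connected set with $|Y(A_0)|\geq K|A_0|/2$; note that single vertices have this property.
Then $|A_0|<2D|A''|/K<|A''|/3$.

We claim that $|Y_v\cap Y(A_0)|\geq2$ for every $v\in A''\setminus A_0$.
If the intersection had exactly one point, then adding $v$ to $A_0$ would add $K-1\geq K/2$ points, contrary to maximality.
If it were empty for some vertex, take a path in $A''$ from $A_0$ to that vertex.
Let $v$ be the first vertex on the path with $Y_v\cap Y(A_0)=\emptyset$, and let $u$ be its predecessor.
Then $A_0\cup\{u,v\}$ is connected and covers at least $K$ more points than $A_0$, again contrary to maximality.
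This proves the claim.
Any $2|A_0|$ vertices of $A''\setminus A_0$ now give an event of type \textbf{B2}, a contradiction.

Next suppose that $|A'|\geq j_0$, and put $U=S\setminus X(A)$.
Since no event of type \textbf{B3} occurs, $|U|<u_0$.
In particular, $|\Lambda|\geq|A|>n-u_0\geq n/2$.
Moreover,
\[|U|>n-|A|\geq n-|\Lambda|\geq K^{60}/(p\mu),\]
so $|U|\geq u_1$.
By Lemma~\ref{lem:hits}, at least $u_0$ of the sets $X_v$ meet $U$, and none of the corresponding vertices is in $A$.
Hence $|A|\leq n-u_0<n-|U|=|X(A)|$, a contradiction.
\end{proof}

\section{Constructions}\label{sec:constructions}

We begin with the obstruction that comes from the rank.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
If $|S|\geq|V(H)|+\sqrt C\,q^{(d+k)/2+m}$, then Theorem~\ref{thm:main} applies.
This proves the upper bound, and the bound $\tau(\cH)\geq|V(H)|$ is clear.

Suppose that $k\geq3$.
Identify $W_{k-2}$ with a subspace of $\F_q^d$, and let $I\subseteq W_{k-2}^\perp$ be totally isotropic of dimension $(d-k)/2+1$.
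The set $W_{k-2}+I$ has $q^{(d+k)/2-1}$ points, and its projection to $W_{k-2}$ preserves distances.
By the minimality of $k$, it does not contain $\cH$.

Suppose that $k\leq2$, and let $\lambda$ be a label of $\cH$.
Each point of $W_k$ is at distance $\lambda$ from at most $2q^{k-1}$ points of $W_k$.
A greedy choice gives $A\subseteq W_k$ with $|A|\geq q/3$ and no two points at distance $\lambda$.
Take a totally isotropic $I\subseteq W_k^\perp$ of dimension $(d-k)/2$.
Then $A+I$ avoids the distance $\lambda$, and has at least $\frac13q^{(d-k)/2+1}\geq\frac13q^{(d+k)/2-1}$ points.
\end{proof}

The remaining examples are random sets.
For the rest of this section, $d$ and $0<\delta<1$ are fixed, $q\to\infty$, and
\[N=\lceil8(d+1)^2/\delta\rceil.\]
For an integer $0\leq t<d$, let $S_t$ contain each point of $\F_q^d$ independently with probability $q^{-t-\delta/2}$.

\begin{lemma}\label{lem:random}
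With probability $1-o(1)$, we have $|S_t|\geq q^{d-t-\delta}$, and, for every $j\geq1$, each affine subspace of dimension at most $t+j$ contains at most $q^j$ points of $S_t$.
\end{lemma}
\begin{proof}
The first assertion follows from Chebyshev's inequality.
There are at most $q^{d(d+1)}$ affine subspaces, and it suffices to consider $j\leq d$.
A subspace of dimension at most $t+j$ contains $q^j$ or more points of $S_t$ with probability at most $(eq^{-\delta/2})^{q^j}$.
A union bound finishes the proof.
\end{proof}

Fix $k\leq d$ with $k\equiv d\pmod 2$, and put $a=(d-k)/2$.
A \emph{chart} is an affine subspace $A\subseteq\F_q^d$ together with a surjective affine map $\pi:A\to W_k$ that preserves distances.
Its \emph{height} is $\dim A-k$, the dimension of the fibers of $\pi$.
A chart is determined by $d+1$ points and their images, so there are at most $q^{2d(d+1)}$ charts.

\begin{lemma}\label{lem:chart}
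Every chart has height at most $a$.
Suppose that points $w_i$ affinely span $W_k$, and that points $x_i\in\F_q^d$ satisfy $\|x_i-x_j\|=Q_k(w_i-w_j)$ for all $i,j$.
Then the affine span of the $x_i$ carries a unique chart with $\pi(x_i)=w_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $J$ be the kernel of the linear part of $\pi$.
By polarization, the direction space of $A$ lies in $J^\perp$.
Hence $k+\dim J\leq d-\dim J$, which is the first assertion.

For the second, the vectors $x_i-x_1$ and $w_i-w_1$ have the same Gram matrix.
If $\sum_ic_i(x_i-x_1)=0$, then $\sum_ic_i(w_i-w_1)$ is orthogonal to all of $W_k$, and so it is zero.
Thus $x_i\mapsto w_i$ extends uniquely to an affine map, which is surjective and preserves distances.
\end{proof}

For a graph $G$ and an integer $R\geq0$, let $G^{R,N}$ be the graph on $V(G)\times[N]$ in which distinct vertices $(u,i)$ and $(v,j)$ are adjacent when $\dist_G(u,v)\leq R$.
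For fixed $R$ and $N$, this operation preserves bounded degree and does not increase asymptotic dimension, since $(v,i)$ can be given the color of $v$.
The next theorem shows that an embedding just below the exponent $(d+k)/2+m$ forces a good coloring with $m$ colors, one fewer than Theorem~\ref{thm:general} uses.

\begin{theorem}\label{thm:converse}
Fix integers $0\leq m\leq a$, $\Delta\geq2$, and $r\geq1$, and put $R=2mr$ and $B=\Delta^{R+1}$.
For all sufficiently large $q$, there is a set $S\subseteq\F_q^d$ with $|S|\geq q^{(d+k)/2+m-\delta}$ such that the following holds.
For every non-empty graph $G$ of maximum degree at most $\Delta$, the graph $G^{R,N}$ has a labeling $\cH$ of rank $k$ with this property: if $S$ contains $\cH$, then $m\geq1$ and $G$ has an $m$-coloring whose $r$-components have at most $Bq^m$ vertices.
\end{theorem}
\begin{proof}
Choose points $w_{c,i}\in W_k$, for $c\in[B]$ and $i\in[N]$, so that any two are at non-zero distance and each \emph{row} $\{w_{c,i}:i\in[N]\}$ affinely spans $W_k$.
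This can be done greedily, since $N\geq k+1$ and each step excludes only $O(q^{k-1})$ points.

Take $S=S_{a-m}$.
For a chart of height at most $a-m$ and a row, the probability that $S$ meets all $N$ fibers over that row is at most $q^{-\delta N/2}\leq q^{-4(d+1)^2}$.
We may therefore fix $S$ so that the conclusion of Lemma~\ref{lem:random} holds and
\begin{equation}\label{eq:height}
\text{a chart in which $S$ meets every fiber over some row has height at least $a-m+1$.}
\end{equation}

Given $G$, greedily choose $c:V(G)\to[B]$ so that distinct vertices at distance at most $R$ get different values.
Put $\rho(v,i)=w_{c(v),i}$, and label each edge of $G^{R,N}$ by the distance between the images of its ends under $\rho$.
These labels are non-zero, and $\rho$ is a realization of the resulting distance graph $\cH$ in $W_k$.
The labels on the clique $\{v\}\times[N]$ determine a Gram matrix of rank $k$, so $\cH$ has rank exactly $k$.

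Suppose that $\phi$ embeds $\cH$ in $S$.
For $v\in V(G)$ and $0\leq j\leq m$, the set
\[\{(u,i):\dist_G(u,v)\leq jr,\ i\in[N]\}\]
is a clique.
By Lemma~\ref{lem:chart}, its image under $\phi$ spans a chart $C_j(v)$ whose map sends $\phi(u,i)$ to $\rho(u,i)$.
By \eqref{eq:height} and Lemma~\ref{lem:chart}, the height of $C_j(v)$ is $a-m+1+h_v(j)$ for some integer $0\leq h_v(j)\leq m-1$.
In particular $m\geq1$.

The function $h_v$ is non-decreasing.
Give $v$ the least color $j\in\{0,\dots,m-1\}$ with $h_v(j+1)\leq j$; the value $m-1$ always qualifies.
By minimality $h_v(j)\geq j$, and hence $h_v(j)=h_v(j+1)=j$.

Suppose that $u$ and $v$ both have color $j$, and that $\dist_G(u,v)\leq r$.
Then $C_j(u)$ and $C_j(v)$ are both restrictions of $C_{j+1}(v)$.
All three charts have the same dimension, so they are equal.
Thus all vertices $v$ of an $r$-component of color $j$ have the same chart $C_j(v)$.
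The distinct points $\phi(v,1)$ lie in the $B$ fibers of this chart over $w_{1,1},\dots,w_{B,1}$.
Each fiber has dimension at most $a$, so it contains at most $q^m$ points of $S$ by Lemma~\ref{lem:random}.
The component therefore has at most $Bq^m$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $m=0$, apply Theorem~\ref{thm:converse} with $G$ a single vertex.
If $m\geq1$, take $r=m$ and $\Delta=2m$, and let $\cC$ consist of the graphs $G^{R,N}$, where $G$ is a grid $[n]^m$.
This class has bounded degree and asymptotic dimension at most $m$.

The $m$-dimensional Hex theorem \cite{Gale} implies that every $m$-coloring of $[n]^m$ has a monochromatic sequence of points that joins two opposite faces, with consecutive points differing by at most $1$ in each coordinate.
Such a sequence has at least $n$ points and lies in a single $m$-component.
Taking $n=Bq^m+1$ in Theorem~\ref{thm:converse} gives a distance graph of rank $k$, with $Nn^m=O(q^{m^2})$ vertices, that is not contained in $S$.
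\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Put $a=(d-1)/2$ and $S=S_{a-1}$.
Consider all affine subspaces, together with their intersections with the spheres $\{x:\|x-z\|=\lambda\}$.
There are at most $q^{(d+1)^2}$ such sets.
One with at most $2q^{a-1}$ points contains $N$ or more points of $S$ with probability at most $(2q^{-\delta/2})^N$.
We may therefore fix $S$ so that the conclusion of Lemma~\ref{lem:random} holds and none of these small sets contains $N$ points of $S$.
In particular, $|S|\geq q^{(d+3)/2-\delta}$, and any $N$ points of $S$ have an affine span of dimension at least $a$.

Suppose that $V_1,\dots,V_{q^2}\subseteq S$ are the vertex classes of a copy of $P_{q^2}[2N]$.
All distances between $V_1$ and $V_2$ are equal, so the affine spans of these two sets have orthogonal direction spaces.
One of the spans, say $A$, thus has dimension at most $a$, and hence exactly $a$.
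The corresponding class lies on a sphere of the above form, which must meet $A$ in more than $2q^{a-1}$ points.
By the Schwartz--Zippel bound, the equation of the sphere vanishes identically on $A$.
So does its quadratic part, and therefore $A=y+I$ with $I$ totally isotropic of dimension $a$.
Put $\Pi=y+I^\perp$.

Call a class \emph{trapped} if some subset of it affinely spans a coset of $I$ contained in $\Pi$.
We have just found one trapped class.
Suppose that $V_i$ is trapped, with coset $z+I$, and let $x$ belong to an adjacent class.
The function $u\mapsto\|x-z-u\|=\|x-z\|-2\langle x-z,u\rangle$ is affine on $I$ and equals $\lambda$ on an affinely spanning set.
Hence $x-z\in I^\perp$ and $\|x-z\|=\lambda$.
Since $I^\perp/I$ is one-dimensional, the adjacent class lies in at most two cosets of $I$ inside $\Pi$.
One of them contains at least $N$ points of the class, and these points span it.
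So the adjacent class is trapped as well.

It follows that all classes are trapped, and that all of them lie in $\Pi$.
But $\dim\Pi=a+1$, so $\Pi$ contains at most $q^2$ points of $S$ by Lemma~\ref{lem:random}.
This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the best exponent that can be stated in terms of rank and asymptotic dimension.
For an individual graph, Corollary~\ref{cor:threshold} leaves a gap of a factor $q^{m+1}$.
Theorem~\ref{thm:sharp} shows that the threshold can be near the top of this range, while single-distance trees show that the term $m$ is not always needed \cite{CL}.
Our examples use large cliques or large complete bipartite graphs, whose images are forced to span large null flats.
It would be interesting to know which local sparsity conditions remove the term $m$.
Planar graphs are a natural first case, and we do not expect the constants $9$ and $16$ obtained for them to be optimal.

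Theorem~\ref{thm:general} is polynomial in $s$, so it remains useful when the components have size $q^{\varepsilon}$ for a small $\varepsilon>0$.
However, $s$ may grow like $\Delta^{\Theta(d)}$ for graphs of maximum degree $\Delta$, because we use $d+2$ steps to undo a uniform isometry.
A version with polynomial dependence on $\Delta$, with an exponent independent of $d$, would apply to graphs of much larger degree.

Finally, Theorem~\ref{thm:sharp} addresses the size at which the error term of Theorem~\ref{thm:main} becomes smaller than $|S|$.
For $m\geq1$ and much larger sets, we do not know whether the number of uncovered points must be as large as $q^{d+k+2m}|S|^{-1}$.

\end{document}
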